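\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Hs}{\mathcal H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\title[Almost diagonality]{Almost diagonal KMS weights and perturbations of diagonal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

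Much of what is known about KMS states and weights concerns \emph{diagonal} actions. These are the one-parameter actions on the $C^*$-algebra of an \'etale groupoid that come from a continuous real-valued homomorphism on the groupoid, \cite{Re1}, \cite{N}, \cite{Ch}. Christensen and Thomsen showed in \cite{CT} that a single KMS weight can reveal that an action is of this kind. For a large class of groupoids, an action with a KMS weight that factorises through the canonical conditional expectation must be diagonal.

Diagonality can be destroyed by an arbitrarily small perturbation. The structure of the KMS states, on the other hand, survives all cocycle perturbations, \cite{Ki}. The groupoid methods therefore reach every cocycle perturbation of a diagonal action. In this paper we show that this larger class is also detected by a single KMS weight. The criterion is quantitative, and the theorem of \cite{CT} is the case where the perturbation vanishes.

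The compact operators on $l^2(\mathbb N)$ illustrate what to expect. Let $\alpha_t=\Ad e^{itH}$ for a self-adjoint operator $H$, and let $\beta\neq 0$. Then $\psi=\Tr(e^{-\beta H}\,\cdot\,)$ is a $\beta$-KMS weight. If $H_0$ is a diagonal self-adjoint operator, the Connes derivative of $\psi$ with respect to the diagonal weight $\Tr(e^{-\beta H_0}\,\cdot\,)$ is $e^{-it\beta H}e^{it\beta H_0}$. This suggests comparing the following conditions.
\begin{enumerate}
\item[1)] The Connes derivative of $\psi$ with respect to some diagonal weight is norm continuous.
\item[2)] $\alpha_t(d)\to d$ as $t\to0$, uniformly over the diagonal contractions $d$.
\item[3)] $\alpha$ is a perturbation of a diagonal action by a norm continuous cocycle of multipliers.
\end{enumerate}
In this example every bounded operator is a multiplier, and 1) and 3) are visibly the same. In general the unitaries supplied by modular theory, or by averaging, belong only to a von Neumann completion. The main task is to bring them back to the $C^*$-algebra. We do this by proving that close Cartan subalgebras of a separable simple $C^*$-algebra are conjugate by a multiplier close to $1$.

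The closest earlier results are as follows. Christensen, \cite{Ch}, extended Neshveyev's theorem to weights on all second countable Hausdorff \'etale groupoids. As anticipated in \cite{CT}, this frees four of the five conditions in the main theorem there from the assumption of a totally disconnected unit space. Kishimoto, \cite{Ki}, proved that a flow on a simple unital AF algebra is a cocycle perturbation of an AF flow exactly when the domain of its generator $\delta$ contains a canonical AF masa. Bratteli, Kishimoto and Robinson consider Cartan masas in unital simple algebras in Section 5 of \cite{BKR}. They obtain an inner perturbation fixing the masa when the flow is $C^{1+\epsilon}$ on it. This means that the masa lies in the domain of $\delta$ and that $(\alpha_t-\id)\circ\delta$ tends to $0$ in norm on it. Braga, Buss and Exel, \cite{BBE}, obtain cocycle perturbations of diagonal flows on uniform Roe algebras of property A spaces, when all partial translations are differentiable. No differentiability is assumed in our main theorem.

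\section{Notation and main results}

Let $\G$ be a second countable locally compact Hausdorff \'etale groupoid with unit space $X$. Unless otherwise stated, $A=C^*_r(\G)$ and $D=C_0(X)$, and $P:A\to D$ is the canonical faithful conditional expectation. The multiplier algebra of $A$ is $M(A)$. A \emph{flow} is a strongly continuous one-parameter group of automorphisms. A continuous homomorphism $c:\G\to\mathbb R$ defines the \emph{diagonal} flow
$$
\sigma^c_t(f)(\xi)=e^{itc(\xi)}f(\xi),\qquad f\in C_c(\G),
$$
whose generator we denote by $\delta_c$. A \emph{cocycle} for a flow $\sigma$ is a norm continuous path of unitaries $u_t\in M(A)$ with $u_{t+s}=u_t\sigma_t(u_s)$. The flow $\Ad u_t\circ\sigma_t$ is then a \emph{cocycle perturbation} of $\sigma$.

KMS weights are defined as in \cite{CT}. In particular they are non-zero, densely defined and lower semi-continuous. We write $\mathcal N_\psi=\{a:\psi(a^*a)<\infty\}$. A KMS weight $\psi$ is \emph{diagonal} when $\psi\circ P=\psi$. Equivalently, it has the form
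$$
\varphi_m(a)=\int_XP(a)\,dm
$$
for a regular Borel measure $m$.

To measure how far a KMS weight is from being diagonal we use modular theory, for which our reference is \cite{Ta}. Let $\psi$ be a $\beta$-KMS weight for $\alpha$, $\beta\ne0$. An \emph{extension} of $\psi$ is a triple $(M,\pi,\tilde\psi)$, where $\pi$ is a non-degenerate representation of $A$, $M=\pi(A)''$, and $\tilde\psi$ is a normal semi-finite faithful (n.s.f.) weight on $M$ such that
$$
\tilde\psi\circ\pi=\psi,\qquad \sigma^{\tilde\psi}_t\circ\pi=\pi\circ\alpha_{-\beta t}.
$$
The GNS representation of $\psi$ gives an extension, with
\begin{equation}\label{sup}
\tilde\psi(x)=\sup\{\omega(x):\ \omega\in M_*^+,\ \omega\circ\pi\le\psi\},
\end{equation}
cf. Section 2 of \cite{KV} and Theorem 2.3 in \cite{Ch}. We call an n.s.f. weight $\chi$ on $M$ \emph{diagonal} when $\chi=\chi\circ E$ for a normal conditional expectation $E:M\to\pi(D)''$ with $E\circ\pi=\pi\circ P$. By Takesaki's theorem on conditional expectations, $\sigma^\chi$ is then trivial on $\pi(D)''$.

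A \emph{modulus} is a continuous concave function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$. The zero function is allowed. We write $g(t)=O(\rho)$ when $g(t)\le K\rho(|t|)$ for some $K$ and all $t$ near $0$. By concavity this is unaffected by rescaling $t$, and $|t|=O(\rho)$ unless $\rho=0$. We say that $\psi$ is \emph{$\rho$-diagonal} when it has an extension that carries a diagonal weight $\chi$ with
$$
\left\|[D\tilde\psi:D\chi]_t-1\right\|=O(\rho).
$$
We say that $\psi$ is \emph{almost diagonal} when this holds for some modulus, i.e. when the Connes derivative is norm continuous. Lemma \ref{comp} shows that $0$-diagonal means diagonal. It also shows that $\psi$ is $\rho$-diagonal with $\rho(t)=t$ as soon as $\varphi_m\le\psi\le C\varphi_m$ for some $m$ and $C$. Finally, with suprema taken over the unit ball of $D$, put
$$
\epsilon_\alpha(t)=\sup_d\|\alpha_t(d)-d\|,\qquad \gamma_\alpha(t)=\sup_d\dist(\alpha_t(d),D).
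$$

\begin{thm}\label{main}
Assume that $\G$ is minimal and has a unit with trivial isotropy group. Let $\alpha$ be a flow on $C^*_r(\G)$ which has a $\beta_0$-KMS weight for some $\beta_0\ne0$. For every modulus $\rho$ the following are equivalent.
\begin{enumerate}
\item[1)] $\alpha$ has a $\rho$-diagonal $\beta$-KMS weight for some $\beta\ne0$.
\item[2)] $\alpha$ has a $\rho$-diagonal $\beta$-KMS weight for every $\beta\ne0$ for which it has a $\beta$-KMS weight.
\item[3)] $\epsilon_\alpha(t)=O(\rho)$.
\item[4)] $\gamma_\alpha(t)=O(\rho)$.
\item[5)] $\alpha_t=\Ad u_t\circ\sigma^c_t$ for a continuous homomorphism $c:\G\to\mathbb R$ and a $\sigma^c$-cocycle $u$ with $\|u_t-1\|=O(\rho)$.
\end{enumerate}
In particular, $\alpha$ is a cocycle perturbation of a diagonal flow if and only if it has an almost diagonal KMS weight at some $\beta\neq0$, and if and only if $\lim_{t\to0}\gamma_\alpha(t)=0$.
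\end{thm}

For $\rho=0$ the five conditions are those of Theorem 2.1 in \cite{CT}. That theorem is thus recovered in full, with no assumption on the topology of $X$. The equivalence of 3) and 5) does not use the existence of a KMS weight. When the weight is comparable to a diagonal one, the assumption on the isotropy can be dropped as well.

\begin{thm}\label{bounded}
Let $\alpha$ be a flow on $C^*_r(\G)$ with generator $\delta$. Let $\psi$ be a $\beta$-KMS weight for $\alpha$, $\beta\ne0$, such that $\varphi_m\le\psi\le C\varphi_m$ for a regular Borel measure $m$ and a constant $C\geq 1$. Assume that $\G$ is minimal or that $\psi$ is faithful. Then
$$
\delta=\delta_c+\delta_0,\qquad \|\delta_0\|\le 2|\beta|^{-1}\log C,
$$
for a continuous homomorphism $c:\G\to\mathbb R$ and a bounded $*$-derivation $\delta_0$. In particular, $\alpha$ is diagonal if $\psi$ is.
\end{thm}

The proof of Theorem \ref{main} rests on the next result. Cartan subalgebras are understood in the sense of \cite{Re2}. The distance $d(B,D)$ is the least $\gamma$ such that $\dist(b,D)\le\gamma\|b\|$ and $\dist(d,B)\le\gamma\|d\|$ for all $b\in B$ and $d\in D$.

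\begin{thm}\label{cartan}
Let $B$ and $D$ be Cartan subalgebras of a separable simple $C^*$-algebra $A$, with $d(B,D)\le1/120$. There is a unitary $U\in M(A)$ such that $UDU^*=B$ and $\|U-1\|\le36\,d(B,D)$.
\end{thm}

It goes back to Phillips, \cite{Ph}, and E. Christensen, \cite{EC}, that close abelian algebras are conjugate by a unitary in the von Neumann algebra they generate. The point of Theorem \ref{cartan} is that $U$ is a multiplier. Example \ref{ex} shows that simplicity cannot be omitted here, and that minimality cannot be omitted in Theorem \ref{main}.

\section{Close Cartan subalgebras}

We begin with a version of the classical perturbation result for abelian algebras.

\begin{lemma}\label{near}
Let $A$ be a $C^*$-algebra with a conditional expectation $P$ onto an abelian subalgebra $D=C_0(X)$. Let $B\subseteq A$ be an abelian $C^*$-subalgebra containing an approximate unit for $A$. Assume that $\dist(b,D)\le\gamma\|b\|$ for all $b\in B$, where $\gamma\le1/16$. Then there is a $*$-homomorphism $\Theta:B\to D$ with $\|\Theta(b)-b\|\le3\gamma\|b\|$ for all $b\in B$.
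\end{lemma}

\begin{proof}
We have $\|b-P(b)\|\le2\gamma\|b\|$. For $x\in X$ the state $b\mapsto P(b)(x)$ is given by a probability measure $\mu$ on the spectrum of $B$. When $b$ is a self-adjoint contraction,
$$
P(b^2)-P(b)^2=P\left((b-P(b))^2\right)\le4\gamma^2 .
$$
By approximation, $\mu(F)(1-\mu(F))\le4\gamma^2$ for every Borel set $F$. Call $F$ small when $\mu(F)\le\frac12$. A small set has measure at most $8\gamma^2\le\frac1{32}$, so finite unions of small sets are small. If all points were small, regularity would make all compact sets small, which is impossible. Hence there is a unique point $\tau(x)$ of mass at least $1-8\gamma^2$, and
$$
|P(b)(x)-b(\tau(x))|\le16\gamma^2\|b\|\le\gamma\|b\| .
$$
Suppose $0\le b\le1$ and $b(\tau(x))=1$. Then $P(b)>\frac12$ near $x$, and so $b\circ\tau>0$ near $x$. Thus $\tau$ is continuous. If $b=1$ on a compact set $F$, then $\tau^{-1}(F)\subseteq\{|P(b)|\ge\frac12\}$. Thus $\tau$ is proper. Set $\Theta(b)=b\circ\tau$.
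\end{proof}

For the rest of this section $D=C_0(X)$ is a Cartan subalgebra of a separable simple $C^*$-algebra $A$. By \cite{Re2}, $A$ is the reduced $C^*$-algebra of a twist over a second countable Hausdorff \'etale groupoid $\G$. This groupoid is minimal and has a unit $y$ with trivial isotropy. Elements $a\in A$ are sections of a line bundle over $\G$, and $\xi\mapsto|a(\xi)|$ belongs to $C_0(\G)$.

Let $Y$ be the orbit of $y$, a dense subset of $X$. We use the regular representation at $y$ to let $A$ act faithfully and irreducibly on $\Hs=l^2(Y)$, with $D$ acting by multiplication. Let $(e_x)_{x\in Y}$ be the standard basis. The matrix entry $a_{x'x}=\langle ae_x,e_{x'}\rangle$ has modulus $|a(\xi)|$, where $\xi$ is the unique arrow from $x$ to $x'$. Let $E:B(\Hs)\to l^\infty(Y)$ be the compression to the diagonal. It extends $P$. For $V\subseteq X$, let $1_V$ be the projection onto $l^2(V\cap Y)$.

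A compact subset of $\G\setminus X$ contains no arrow with both ends in a sufficiently small neighbourhood of $y$. Hence
\begin{equation}\label{excise}
\|1_V(a-a_{yy})1_V\|\to0,\qquad a\in A,
\end{equation}
as $V$ shrinks to $y$.

\begin{prop}\label{key}
Let $W\in B(\Hs)$ be a unitary with $\|W-1\|\le1/10$ such that $WDW^*$ is a Cartan subalgebra of $A$. Then $E(W)W^*\in M(A)$.
\end{prop}

The idea is that a non-diagonal part of $W$ which persists at arbitrarily small scales is repeated along the whole orbit, and can then be amplified. Copying a local defect along an orbit is in the spirit of the arguments for derivations in \cite{Sa} and \cite{Ki}.

\begin{proof}
Set $A_1=W^*AW$ and $\X=AW=WA_1$. Then $D$ is a Cartan subalgebra of the simple algebra $A_1$, the space $\X$ is a closed $A$-$A_1$-bimodule, and $\X\X^*\subseteq A$. A normaliser $n\in A_1$ of $D$ induces a partial homeomorphism $\theta$ of $X$, defined on $\{n^*n>0\}$, cf. \cite{Re2}. For $x\in Y$ in its domain, $ne_x$ is an eigenvector for $D$ with character $\theta(x)$. So $\theta(x)\in Y$ and $ne_x\in\mathbb Ce_{\theta(x)}$.

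\begin{obs}\label{match}
Let $x_1\in X$ be in the domain of $\theta$. There are an open neighbourhood $V$ of $x_1$ and contractions $v\in A$, $w\in A_1$ such that $ve_x$ and $we_x$ are unit vectors in $\mathbb Ce_{\theta(x)}$ for all $x\in V\cap Y$. Moreover, $\theta(V)\cap Y=\theta(V\cap Y)$.
\end{obs}

To get $w$ and $V$, multiply $n$ on the right by a suitable element of $D$. The element $a=WwW^*\in A$ satisfies $\|a-w\|\le\frac15$. So for $x\in V\cap Y$ the entry $a_{\theta(x)x}$ has modulus at least $\frac45$, and the other entries in that column have modulus at most $\frac15$. The source map takes the compact set $\{|a|\ge\frac45\}\subseteq\G$ to a closed set containing $V\cap Y$, and hence $x_1$. Choose $\xi$ in this compact set with source $x_1$. Choose an open bisection around $\xi$, with sources in $V$, on which $|a|>\frac12$. This bisection induces $\theta$ at the points of $Y$, and hence everywhere by continuity. Let $v$ be a contraction supported in it with $|v|=1$ near $\xi$, and shrink $V$. The last assertion holds because $Y$ is $\G$-invariant.

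\begin{obs}\label{local}
$\|1_V(W-E(W))1_V\|\to0$ as $V$ shrinks to $y$.
\end{obs}

To prove this, let $\widehat\Hs$ be the ultrapower of $\Hs$ along a free ultrafilter on $\mathbb N$. Bounded sequences of operators on $\Hs$ act on $\widehat\Hs$, and single operators act as constant sequences. Let $\mathcal U$ be the group of unitaries on $\widehat\Hs$ given by sequences of diagonal unitaries. Let $Q$ be the infimum in $B(\widehat\Hs)$ of the projections $1_V$, where $V$ runs over the neighbourhoods of $y$, and set $K=Q\widehat\Hs$. Then $Q$ commutes with $\mathcal U$. By \eqref{excise}, $QaQ=a_{yy}Q$ for $a\in A$.

Choose $f_j\in C_c(X)$ with $0\le f_j\le1$, equal to $1$ near $y$, and with supports shrinking to $y$. They converge strongly to $Q$ on $\widehat\Hs$, and to the projection onto $\mathbb Ce_y$ on $\Hs$. For $b,b'\in\X$ we have $bf_jb'^*\in A$. Passing to the limit in $Qbf_jb'^*Q=(bf_jb'^*)_{yy}Q$ gives
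$$
(QbQ)(Qb'Q)^*=b_{yy}\overline{b'_{yy}}\,Q .
$$
Put $T=W_{yy}^{-1}QWQ=W_{yy}^{-1}Q(f_1W)Q$. Since $f_1W\in\X$, the last identity shows that $TT^*=Q$ and that $(QbQ-b_{yy}T)(QbQ-b_{yy}T)^*=0$. Thus $T^*$ is an isometry of $K$, and
\begin{equation}\label{tail}
QbQ=b_{yy}T,\qquad b\in\X .
\end{equation}

The algebra $A_1$ is irreducible and densely spanned by normalisers. So for each $s\in Y$ there is a normaliser whose partial homeomorphism $\theta_s$ takes $y$ to $s$. Let $v_s\in A$ and $w_s\in A_1$ be given by Observation \ref{match}, with phases chosen so that $v_se_y=w_se_y=e_s$. For $s\ne s'$ the sets $\theta_s(V)$ and $\theta_{s'}(V)$ are disjoint when $V$ is small. We can therefore define isometries $I,J:\Hs\otimes K\to\widehat\Hs$ by
$$
I(e_s\otimes\eta)=v_s\eta,\qquad J(e_s\otimes\eta)=w_s\eta .
$$
By \eqref{tail}, $Qv_s^*Ww_tQ=W_{st}T$. Hence the component of $W^*v_s\eta$ in $w_tK$ is $\overline{W_{st}}\,w_tT^*\eta$. The squared norms of these components add up to $\|\eta\|^2=\|W^*v_s\eta\|^2$, so there are no other components. This means that
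\begin{equation}\label{tensor}
W^*I=J(W^*\otimes T^*) .
\end{equation}

Let $\Omega$ be the closure of the set of numbers $\langle W^*u\xi,uW^*\xi\rangle$, where $u\in l^\infty(Y)$ is unitary and $\xi\in\Hs$ is a unit vector. Then $1\in\Omega$, and $|z-1|\le\frac15$ for all $z\in\Omega$. The numbers obtained in the same way from $u\in\mathcal U$ and unit vectors in $\widehat\Hs$ also belong to $\Omega$. Fix $u_2\in\mathcal U$ and a unit vector $\eta\in K$, and set
$$
\lambda=\langle T^*u_2\eta,u_2T^*\eta\rangle .
$$
We claim that $\lambda\Omega\subseteq\Omega$.

Let $u_1\in l^\infty(Y)$ be unitary, and let $\xi$ be a unit vector supported in a finite set $S\subseteq Y$. Choose $V$ so small that Observation \ref{match} holds on $V$ for all $s\in S$, and that the sets $\theta_s(V)$, $s\in S$, are disjoint. If $u_2$ is given by the sequence $(u_{2,j})$, define $u=(u_j)\in\mathcal U$ by
$$
u_j(\theta_s(x))=u_1(s)u_{2,j}(x),\qquad s\in S,\ x\in V\cap Y,
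$$
and $u_j=1$ elsewhere. Then $uI=I(u_1\otimes u_2)$ and $uJ=J(u_1\otimes u_2)$ on $l^2(S)\otimes K$. For $\zeta=I(\xi\otimes\eta)$ it follows from \eqref{tensor} that
$$
\left|\langle W^*u\zeta,uW^*\zeta\rangle-\lambda\langle W^*u_1\xi,u_1W^*\xi\rangle\right|\le2\|(1-1_S)W^*\xi\| .
$$
Let $S$ increase to $Y$. As finitely supported vectors are dense, the claim follows.

Thus $|\lambda^k-1|\le\frac15$ for all $k\ge1$, which forces $\lambda=1$. Since $\lambda$ is the inner product of two unit vectors, $T^*u_2\eta=u_2T^*\eta$. We conclude that $Q[W^*,u]Q=0$ for all $u\in\mathcal U$. It follows that
$$
\sup_u\|1_V[W^*,u]1_V\|\to0
$$
as $V$ shrinks to $y$, where $u$ runs over the diagonal unitaries. Indeed, otherwise there would be neighbourhoods $V_j$ shrinking to $y$, diagonal unitaries $u_j$ and unit vectors $\eta_j,\eta'_j\in1_{V_j}\Hs$ with $|\langle[W^*,u_j]\eta_j,\eta'_j\rangle|$ bounded away from $0$. This is impossible because $(\eta_j)$ and $(\eta'_j)$ define vectors in $K$. Finally, $E(W)$ lies in the weakly closed convex hull of the operators $uWu^*$, and Observation \ref{local} follows.

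\begin{obs}\label{patch}
Let $x_0\in X$ and $0<\epsilon\le1/10$. There is an open neighbourhood $O$ of $x_0$ with the following property. For every contraction $b\in\X$ there is $b_O\in\X$ with $\|1_O(E(b)-b_O)\|\le8\epsilon$.
\end{obs}

Choose an open set $V_0\ni y$ with $\|1_{V_0}(W-E(W))1_{V_0}\|\le\epsilon$. Since $A_1$ is simple, the orbits of its normalisers are dense. So one of the partial homeomorphisms $\theta$ takes a point $x_1\in V_0$ to $x_0$. Take $V\subseteq V_0$, $v$ and $w$ from Observation \ref{match}. Let $f\in C_c(V)$, $0\le f\le1$, be equal to $1$ on an open set $V_1\ni x_1$. Put
$$
O=\theta(V_1),\qquad b_0=vfWfw^*\in\X,\qquad z=vfE(W)fw^* .
$$
Then $z$ is a diagonal contraction, $|z|\ge\frac9{10}$ on $O\cap Y$, and $\|b_0-z\|\le\epsilon$. The elements $E(bb_0^*)$ and $k=E(b_0b_0^*)$ belong to $D$, because $\X\X^*\subseteq A$. Both $E(bb_0^*)b_0$ and $kE(b)$ are within $2\epsilon$ of $|z|^2E(b)$. Also $k\ge\frac12$ on $O$, so there is $k'\in D$ with $\|k'\|\le2$ and $k'k=1$ on $O$. Then $b_O=k'E(bb_0^*)b_0$ has the stated property.

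We can now finish the proof. Let $b\in\X$ be a contraction, and let $f\in C_c(X)$ with $0\le f\le1$. Cover $\supp f$ by finitely many sets $O_i$ from Observation \ref{patch}, and write $f=\sum_if_i^2$ with $0\le f_i\in C_c(O_i)$. Then
$$
\Big\|fE(b)-\sum_if_ib_{O_i}f_i\Big\|=\Big\|\sum_if_i(E(b)-b_{O_i})f_i\Big\|\le8\epsilon .
$$
Since $\epsilon$ is arbitrary, $fE(b)\in\X$. Taking $b=f'W$ with $f'=1$ on $\supp f$, we get $fE(W)\in\X$. Hence $a_0=E(W)W^*$ satisfies $Da_0\subseteq A$. Furthermore, $a_0WdW^*=da_0\in A$ for $d\in D$. Both $D$ and $WDW^*$ contain approximate units for $A$, so $a_0\in M(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
Set $\gamma=d(B,D)$ and take $\Theta:B\to D$ from Lemma \ref{near}. It is isometric. Every $d\in D$ is within $\frac12\|d\|$ of its range, so it is onto. Extend $\Theta$ unitally to $B+\mathbb C1$. Then $\|u\Theta(u)^*-1\|\le6\gamma$ for all unitaries $u$ in this algebra. Averaging $u\Theta(u)^*$ with an invariant mean gives $a\in B(\Hs)$ with $\|a-1\|\le6\gamma$ and $ba=a\Theta(b)$ for $b\in B$. The unitary $W=a|a|^{-1}$ satisfies $WDW^*=B$ and $\|W-1\|\le12\gamma\le\frac1{10}$.

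Write $E(W)=Z|E(W)|$ with $Z$ a diagonal unitary, so that $\|Z-1\|\le24\gamma$. By Proposition \ref{key} the invertible operator $WE(W)^*=WZ^*|E(W)|$ is in $M(A)$. So is its unitary part $U=WZ^*$, and $U$ has the required properties.
\end{proof}

Note that the unitary just constructed satisfies $P(U)=|E(W)|\ge0$, where $P$ is extended to a map $M(A)\to M(D)=C_b(X)$.

\section{Conditions that make an action almost diagonal}

We return to $A=C^*_r(\G)$. When $\G$ is minimal, every non-zero representation $\pi$ of $A$ is injective on $D$, since $D\cap\ker\pi$ corresponds to an open invariant proper subset of $X$.

\subsection{KMS weights comparable to a diagonal weight}

\begin{lemma}\label{comp}
Let $\psi$ be a $\beta$-KMS weight, $\beta\ne0$, with $\varphi_m\le\psi\le C\varphi_m$. The GNS extension of $\psi$ carries a diagonal weight $\chi$ with $\chi\le\tilde\psi\le C\chi$. The derivative $w_t=[D\tilde\psi:D\chi]_t$ is norm differentiable, and $w'_0=ik$ with $0\le k\le\log C$.
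\end{lemma}

\begin{proof}
For $g\in C_c(X)$ the functional $a\mapsto\int|g|^2P(a)\,dm$ is dominated by the bounded functional $\psi(g^*\cdot g)$, which extends normally to $M$. So the former extends normally too. The functions $|g|^2$ span a dense subspace of $L^1(m)$. We therefore get a normal positive map $E_0:M\to L^\infty(m)$ with $E_0\circ\pi=P$. By Kaplansky's density theorem,
\begin{equation}\label{kap}
\tilde\psi(\pi(g)^*x\pi(g))\le C\int|g|^2E_0(x)\,dm,\qquad x\in M_+ .
\end{equation}
As $\tilde\psi$ is faithful, so is $E_0$. Hence $E_0$ restricts to an isomorphism of $\pi(D)''$ onto $L^\infty(m)$, and it becomes a normal conditional expectation $E$ onto $\pi(D)''$. Thus $\chi(x)=\int E_0(x)\,dm$ is a diagonal weight.

Let $0\le g_j\uparrow1$ in $C_c(X)$. By \eqref{sup}, $\int g_j^2E_0(\cdot)\,dm\le\tilde\psi$ for all $j$, so $\chi\le\tilde\psi$. Lower semi-continuity and \eqref{kap} give $\tilde\psi\le C\chi$.

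We use Theorem VIII.3.17 in \cite{Ta}. It says that if $\chi_1\le C\chi_2$ are n.s.f. weights, then $[D\chi_1:D\chi_2]_t$ extends boundedly and $\sigma$-weakly continuously to the strip $-\frac12\le\operatorname{Im}z\le0$. The extension is holomorphic in the interior and has norm at most $C^{1/2}$ on the lower edge. Apply this to both inequalities, and use that $[D\chi:D\tilde\psi]_t=w_t^*$. It follows that $w$ extends holomorphically to $|\operatorname{Im}z|<\frac12$. Write $w'_0=ik$, where $k=k^*\in M$. By the three lines theorem, $\|w_{-is}\|\le C^s$ and $\|w_{is}\|\le1$ for $0\le s\le\frac12$. Since $w_{\mp is}=1\pm sk+O(s^2)$, we get $0\le k\le\log C$.
\end{proof}

With $C=1$ the lemma shows that a diagonal KMS weight is $0$-diagonal. Conversely, if $\psi$ is $0$-diagonal, the cocycle identity gives $[D\tilde\psi:D\chi]_t=1$ for all $t$. Then $\tilde\psi=\chi$, and hence $\psi\circ P=\psi$.

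\begin{proof}[Proof of Theorem \ref{bounded}]
Rescaling time, we may assume that $\beta=-1$. We use the notation of Lemma \ref{comp} and put $N=\pi(D)''$.

The representation $\pi$ is faithful. This is clear when $\psi$ is faithful. When $\G$ is minimal, let $a\ge0$ and $\pi(a)=0$. Then $\psi(P(a))\le C\varphi_m(a)\le C\psi(a)=0$. So $\pi(P(a))=0$, whence $P(a)=0$ and $a=0$. We therefore consider $A$ as a subalgebra of $M$, with $\alpha_t=\Ad w_t\circ\sigma^\chi_t$ on $A$. Set $h=k-E(k)$. Then $E(h)=0$ and $\|h\|\le\log C$.

Let $f\in C_c(\G)$ be supported in an open bisection. Choose $g$ with compact support in the same bisection, with $0\le g\le1$ and $g=1$ on $\supp f$. Then $f=gd$ for some $d\in C_c(X)$ with $g^*gd=d$. Let $p\in N$ be the support projection of $d$. The element $v=gp$ is a partial isometry with $v^*v=p$ and $vv^*\in N$. By normality of $E$,
\begin{equation}\label{equiv}
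E(gxg^*)=gE(x)g^*,\qquad E(g^*xg)=g^*E(x)g,\qquad x\in M .
\end{equation}

The next step is the usual computation of the modular group of a measured groupoid, cf. \cite{FM}. By \eqref{equiv}, the weight $\chi(v\cdot v^*)$ on $pMp$ factorises through $E$. By the Radon--Nikodym theorem in $pN$ it equals $\chi(e^b\,\cdot\,)$ for a self-adjoint operator $b$ affiliated with $pN$. Its Connes derivative with respect to $\chi|_{pMp}$ is $v^*\sigma^\chi_t(v)$. Hence $\sigma^\chi_t(v)=ve^{itb}$. Now $\sigma^\chi_t(v)=w_t^*\alpha_t(g)w_tp$ is norm continuous in $t$, so $b$ is bounded. Therefore $\alpha_t(f)=w_tfe^{itb}w_t^*$ is norm differentiable at $0$. Thus $f$ is in the domain of $\delta$, and
$$
\delta(f)-i[h,f]=ifb+i[E(k),f]=gn
$$
for some $n\in pN$. By \eqref{equiv}, $E(g^*hf)=g^*E(h)gd=0$. Also $E(g^*fh)=g^*fE(h)=0$. It follows that
$$
n=E(g^*gn)=P(g^*\delta(f))\in D,
$$
and so $[h,f]\in A$. Such elements $f$ span $C_c(\G)$. Hence $\delta_0=i[h,\cdot\,]$ is a bounded $*$-derivation of $A$, of norm at most $2\log C$.

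The derivation $\delta_1=\delta-\delta_0$ generates a flow. It vanishes on $C_c(X)$, because $\sigma^\chi$ is trivial there. We have just seen that $\delta_1(f)=gn$ with $n\in D$. Given $\xi\in\G$, apply this to an $f$ which equals $1$ on a neighbourhood $O$ of $\xi$. Every $f'\in C_c(O)$ has the form $fd'$ with $d'\in C_c(X)$, and so $\delta_1(f')=gnd'=f'n$. By a partition of unity there is thus a continuous function $c$ on $\G$ such that $\delta_1(f)$ is the pointwise product $icf$ for all $f\in C_c(\G)$. As $\delta_1$ is a $*$-derivation, $c$ is a real-valued homomorphism. The space $C_c(\G)$ is dense and $\sigma^c$-invariant, so it is a core for $\delta_c$. Hence $\delta_1$ extends $\delta_c$. Both are generators, so they are equal.
\end{proof}

\subsection{Actions that almost preserve the diagonal}

When $X$ is not totally disconnected, a flow can preserve $D$ and move the points of $X$. The next proof shows that a KMS weight rules this out. It has to allow for the possibility that the weight is not finite on $C_c(X)$.

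\begin{prop}\label{still}
Assume that $\G$ is minimal and that the flow $\alpha$ has a $\beta$-KMS weight $\psi$ with $\beta\ne0$. If $\lim_{t\to0}\gamma_\alpha(t)=0$, then $\epsilon_\alpha(t)\le3\gamma_\alpha(t)$ for all $t$ near $0$.
\end{prop}

\begin{proof}
We may assume that $\beta=-1$. For small $t$, Lemma \ref{near} applied to $\alpha_t(D)$ gives a $*$-homomorphism $\tau_t:D\to D$ with
\begin{equation}\label{tau}
\|\tau_t(d)-\alpha_t(d)\|\le3\gamma_\alpha(t)\|d\| .
\end{equation}
Two $*$-endomorphisms of $D$ at distance less than $1$ are equal. So $\tau_0=\id$ and $\tau_s\tau_t=\tau_{s+t}$ for small $s,t$. Therefore $\tau$ extends to a one-parameter automorphism group of $D$, which is strongly continuous by \eqref{tau}. It suffices to show that $\tau$ is trivial.

Assume that it is not. There is then a real function $\phi\in D$ in the domain of the generator of $\tau$ whose derivative $\phi'$ exceeds $1$ on a non-empty open set $O$. Choose a non-zero contraction $g_0\in C_c(O)$, and $g\in C_c(X)$ with $gg_0=g_0$. Put $x_n=e^{in\phi}g_0$. For each $s\in\mathbb R$, $n(\tau_{s/n}(\phi)-\phi)\to s\phi'$ uniformly. Together with \eqref{tau} this gives
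\begin{equation}\label{freq}
\lim_{n\to\infty}\|\alpha_{s/n}(x_n)-e^{is\phi'}x_n\|=0 .
\end{equation}

Let $(M,\pi,\tilde\psi)$ be the GNS extension, with GNS map $\Lambda$ and modular operator $\Delta$. As $\pi(g_0)\neq0$, there is $a\in\mathcal N_\psi$ with $\Lambda(g_0a)\ne0$. Choose $b\in\mathcal N_\psi^*$ with $\|b-g\|\le\frac12$, and set $\xi_n=\Lambda(bx_na)$. Since $gx_n=x_n$ and $bx_na\in\mathcal N_\psi\cap\mathcal N_\psi^*$,
\begin{equation}\label{two}
\|\xi_n\|\ge\tfrac12\|\Lambda(g_0a)\|,\qquad
\|\Delta^{1/2}\xi_n\|^2=\psi(bx_naa^*x_n^*b^*)\le\|a\|^2\psi(bb^*) .
\end{equation}
We have $\Delta^{is/n}\xi_n=\pi(\alpha_{s/n}(bx_n))\Delta^{is/n}\Lambda(a)$. So by \eqref{freq},
$$
\lim_{n\to\infty}\|\Delta^{is/n}\xi_n-\pi(be^{is\phi'}x_n)\Lambda(a)\|=0 .
$$
Choose a Schwartz function $\kappa$ such that $F(\lambda)=\int\kappa(s)e^{is\lambda}\,ds$ equals $1$ on $[1,\|\phi'\|]$ and vanishes for $\lambda\le\frac12$. Then $F(\phi')x_n=x_n$, and dominated convergence shows that
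$$
\lim_{n\to\infty}\|F(n^{-1}\log\Delta)\xi_n-\xi_n\|=0 .
$$
But $\|F(n^{-1}\log\Delta)\xi_n\|\le\|F\|_\infty e^{-n/4}\|\Delta^{1/2}\xi_n\|$, which tends to $0$ by the second estimate in \eqref{two}. So $\xi_n\to0$, contradicting the first estimate.
\end{proof}

\subsection{Actions that are almost trivial on the diagonal}

\begin{prop}\label{cocycle}
Let $D=C_0(X)$ be a Cartan subalgebra of a separable simple $C^*$-algebra $A$, and let $\alpha$ be a flow on $A$ with $\epsilon_\alpha(t)=O(\rho)$ for a modulus $\rho$. There is an $\alpha$-cocycle $V$ with $\|V_t-1\|=O(\rho)$ such that $\Ad V_t\circ\alpha_t$ is the identity on $D$ for all $t$.
\end{prop}

\begin{proof}
If $\rho=0$, take $V_t=1$. So assume that $\rho\ne0$, and write $\epsilon=\epsilon_\alpha$. We have $d(\alpha_t(D),D)\le\epsilon(t)$. For small $t$, Theorem \ref{cartan} and the remark after its proof give a unitary $U_t\in M(A)$ such that
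$$
U_t\alpha_t(D)U_t^*=D,\qquad\|U_t-1\|\le36\epsilon(t),\qquad P(U_t)\ge\tfrac12 .
$$
On $D$ the automorphism $\theta_t=\Ad U_t\circ\alpha_t$ is within $73\epsilon(t)<1$ of the identity, so it is the identity there. The conditional expectation onto a Cartan subalgebra is unique, \cite{Re2}, so $P\circ\theta_t=P$.

For small $t,s$ put
$$
\omega(t,s)=U_t\alpha_t(U_s)U_{t+s}^* .
$$
Then $\theta_t\theta_s=\Ad\omega(t,s)\circ\theta_{t+s}$. Hence $\omega(t,s)$ commutes with $D$, and so it belongs to $C_b(X)$. As $\theta_t$ is trivial on $C_b(X)$,
$$
\omega(t,s)\omega(t+s,r)=\omega(s,r)\omega(t,s+r) .
$$
We also have $\omega(t,s)P(U_{t+s})=P(\theta_t(U_s)U_t)$. The right-hand side is within $36\epsilon(t)$ of $P(U_s)$, and within $36\epsilon(s)$ of $P(U_t)$. Now if $|\omega|=1$, $\lambda>0$ and $\mu\ge\frac12$, then $|\omega-1|\le4|\omega\lambda-\mu|$. It follows that $\omega=e^{ib}$, where $b(t,s)\in C_b(X,\mathbb R)$ and
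\begin{equation}\label{bsmall}
\|b(t,s)\|\le L\min\{\epsilon(t),\epsilon(s)\}
\end{equation}
for a constant $L$. For small arguments,
\begin{equation}\label{add}
b(t,s)+b(t+s,r)=b(s,r)+b(t,s+r) .
\end{equation}
In particular,
\begin{align*}
b(t+h,s)-b(t,s)&=b(h,t+s)-b(h,t),\\
b(t,s+h)-b(t,s)&=b(t+s,h)-b(s,h).
\end{align*}
So $b$ is norm continuous by \eqref{bsmall}.

We trivialise $b$ by the standard averaging method. Fix a small $\ell>0$, and set
$$
F_1(t)=\frac1\ell\int_0^\ell b(t,r)\,dr,\qquad F_2(t)=\frac1\ell\int_0^tb(r,\ell)\,dr .
$$
By \eqref{add}, $b(t,r+\ell)-b(t,r)=b(t+r,\ell)-b(r,\ell)$. Averaging \eqref{add} over $r\in[0,\ell]$ therefore gives
\begin{align*}
b(t,s)+F_1(t+s)-F_1(s)&=F_1(t)+\frac1\ell\int_0^s\left(b(t,r+\ell)-b(t,r)\right)dr\\
&=F_1(t)+F_2(t+s)-F_2(t)-F_2(s) .
\end{align*}
Thus $a=F_1-F_2$ satisfies $b(t,s)=a(t)+a(s)-a(t+s)$. By \eqref{bsmall},
$$
\|a(t)\|\le L\epsilon(t)+L|t|\epsilon(\ell)/\ell=O(\rho).
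$$
The unitaries $V_t=e^{-ia(t)}U_t$ satisfy $V_{t+s}=V_t\alpha_t(V_s)$ for small $t,s$. A local homomorphism of $\mathbb R$ into a group extends to $\mathbb R$. Applied to $t\mapsto(V_t,t)$ in the semi-direct product of the unitary group of $M(A)$ with $\mathbb R$, this extends $V$ to all of $\mathbb R$. The extension is norm continuous since $\|V_{t+s}-V_t\|=\|V_s-1\|=O(\rho)$. The flow $\Ad V_t\circ\alpha_t$ is trivial on $D$ for small $t$, and hence for all $t$.
\end{proof}

\subsection{Transport of KMS weights}

It is well known that KMS states can be transported along a cocycle, \cite{Ki}. We need the following form for weights.

\begin{lemma}\label{transport}
Let $\varphi$ be a $\beta$-KMS weight for a flow $\sigma$, $\beta\ne0$, with extension $(M,\pi,\tilde\varphi)$, and let $u$ be a $\sigma$-cocycle. Then $\Ad u_t\circ\sigma_t$ has a $\beta$-KMS weight $\psi$ with an extension $(M,\pi,\tilde\psi)$ such that $[D\tilde\psi:D\tilde\varphi]_t=\pi(u_{-\beta t})$.
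\end{lemma}

\begin{proof}
By Connes' theorem, Theorem VIII.3.8 in \cite{Ta}, there is an n.s.f. weight $\tilde\psi$ with this derivative. Its modular group acts on $\pi(A)$ as $\Ad u_{-\beta t}\circ\sigma_{-\beta t}$. So $\psi=\tilde\psi\circ\pi$ is non-zero, lower semi-continuous and invariant, and it satisfies the $\beta$-KMS condition. It remains to see that it is densely defined.

Let $\kappa$ be a Gaussian probability density so concentrated that the element $x=\int\kappa(t)u_{-\beta t}^*\,dt$ of $M(A)$ is invertible. For the balanced weight $\Phi=\tilde\varphi\oplus\tilde\psi$ on $M_2(M)$ we have
$$
\pi(x)\otimes e_{12}=\int\kappa(t)\sigma^\Phi_t(1\otimes e_{12})\,dt .
$$
This element is entire for $\sigma^\Phi$, so right multiplication by it preserves $\mathcal N_\Phi$. Applying this to $\pi(a)\otimes e_{11}$ with $a\in\mathcal N_\varphi$ shows that $\mathcal N_\varphi x\subseteq\mathcal N_\psi$. The set $\mathcal N_\varphi x$ is dense in $A$.
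\end{proof}

We also need the following known fact.
\begin{itemize}
\item[($*$)] If $\sigma^c$ has a $\beta$-KMS weight on $C^*_r(\G)$, then it has a diagonal one.
\end{itemize}
Indeed, by Christensen's extension of Neshveyev's theorem, \cite{Ch}, the weight restricts on $C_c(X)$ to a non-zero regular measure $m$ which is quasi-invariant with Radon--Nikodym cocycle $e^{-\beta c}$. Then $\varphi_m$ is a $\beta$-KMS weight, as in the proof of Corollary 3.4 in \cite{CT}.

\begin{proof}[Proof of Theorem \ref{main}]
Under the assumptions on $\G$, the algebra $A$ is simple by Corollary 2.18 in \cite{Th}, and $D$ is a Cartan subalgebra by \cite{Re2}.

$1)\Rightarrow3)$: Put $w_t=[D\tilde\psi:D\chi]_t$. Since $\sigma^\chi$ is trivial on $\pi(D)$, we have $\pi(\alpha_{-\beta t}(d))=w_t\pi(d)w_t^*$ for $d\in D$. As $\pi$ is faithful, $\epsilon_\alpha(-\beta t)\le2\|w_t-1\|$.

$3)\Leftrightarrow4)$: This follows from $\gamma_\alpha\le\epsilon_\alpha$ and Proposition \ref{still}.

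$3)\Rightarrow5)$: Take $V$ from Proposition \ref{cocycle}. The units with trivial isotropy are dense. By Proposition 4.4 in \cite{CT}, a flow which is trivial on $D$ is then diagonal. So $\Ad V_t\circ\alpha_t=\sigma^c_t$ for some $c$, and we take $u_t=V_t^*$.

$5)\Rightarrow2)$: Assume that $\alpha$ has a $\beta$-KMS weight. Lemma \ref{transport}, applied to the $\alpha$-cocycle $u^*$, gives one for $\sigma^c$. By ($*$) there is a diagonal one, $\varphi$. By Lemma \ref{comp} with $C=1$, the weight $\tilde\varphi$ in its GNS extension is diagonal. Lemma \ref{transport}, applied to $\varphi$ and $u$, now gives a $\rho$-diagonal $\beta$-KMS weight for $\alpha$.

$2)\Rightarrow1)$: Take $\beta=\beta_0$.

The last assertion follows because every bounded function which tends to $0$ at $0$, and vanishes there, is $O(\rho)$ for some modulus $\rho$.
\end{proof}

\begin{example}\label{ex}
Let $A$ consist of the sequences in $M_2$ that converge to a scalar, and let $D$ consist of the diagonal ones. This is the pair associated with a principal groupoid which is not minimal. Let $\alpha_t$ act as $\Ad e^{itR}$ in every coordinate, where $R=e_{12}+e_{21}$. The limit at infinity is a diagonal KMS state for every $\beta$, and $\epsilon_\alpha(t)\le2|t|$.

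Every unitary in $A$ converges to a scalar. So for small $t\ne0$ no unitary in $A$ conjugates $D$ onto $\alpha_t(D)$. Thus Theorem \ref{cartan} fails without simplicity. Likewise, without minimality neither 1) nor 3) in Theorem \ref{main} implies 5). The example also shows that the alternative `minimal or faithful' in Theorem \ref{bounded} cannot be left out.
\end{example}

\section{Applications to minimal groupoids, generators and graph $C^*$-algebras}

For exact diagonality the assumption on the isotropy is needed in only one place.

\begin{cor}
Let $\G$ be minimal, with arbitrary isotropy, and let $\alpha$ be a flow with a $\beta_0$-KMS weight for some $\beta_0\ne0$. For $\rho=0$, conditions 1), 2) and 5) of Theorem \ref{main} are equivalent, and so are conditions 3) and 4).
\end{cor}

\begin{proof}
Theorem \ref{bounded} gives $1)\Rightarrow5)$, the fact ($*$) gives $5)\Rightarrow2)$, and Proposition \ref{still} gives $4)\Rightarrow3)$. The implications $2)\Rightarrow1)$ and $3)\Rightarrow4)$ are trivial.
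\end{proof}

The two groups of conditions are not equivalent in general, by Example 4.10 in \cite{CT}.

The next result is the counterpart, for arbitrary Cartan subalgebras, of Kishimoto's characterisation of the cocycle perturbations of AF flows.

\begin{cor}
Let $\alpha$ be a flow on a separable simple unital $C^*$-algebra. The domain of its generator contains a Cartan subalgebra if and only if some cocycle perturbation of $\alpha$ fixes a Cartan subalgebra pointwise.
\end{cor}

\begin{proof}
Suppose the Cartan subalgebra $D$ lies in the domain. By the closed graph theorem the generator is bounded on $D$. Then $\epsilon_\alpha(t)=O(|t|)$, and Proposition \ref{cocycle} applies. Conversely, let $\alpha_t=\Ad u_t\circ\sigma_t$, where $\sigma$ fixes $D$ pointwise. By \cite{Ki} we can write $u_t=wv_t\sigma_t(w^*)$, with $w$ a unitary and $v$ a differentiable cocycle. Then $\alpha_t(wdw^*)=wv_tdv_t^*w^*$ is differentiable for all $d\in D$. So the domain contains $wDw^*$.
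\end{proof}

Finally, let $G$ be a countable directed graph such that $C^*(G)$ is simple. Let $\Omega_G$ be its boundary path space and $V_\infty$ its set of sinks and infinite emitters. By Section 5 of \cite{CT}, the groupoid of $G$ satisfies the assumptions of Theorem \ref{main}. Its diagonal flows are the flows $\sigma^F$ defined there from continuous functions $F:\Omega_G\setminus V_\infty\to\mathbb R$. Theorem \ref{main} therefore has the following consequence.

\begin{cor}
Let $\alpha$ be a flow on $C^*(G)$ with a $\beta_0$-KMS weight for some $\beta_0\ne0$. Then $\alpha$ is a cocycle perturbation of some $\sigma^F$ if and only if it has an almost diagonal $\beta_0$-KMS weight.
\end{cor}

\end{document}
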